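\documentclass[11pt, a4paper, leqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\Norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Multi-peak states for Lane--Emden systems]
{Multi-peak semiclassical states for Lane--Emden systems with arbitrary nonnegative potentials}
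\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct positive solutions of
\[
-\eps^2\Delta u+V_1u=v^q,\qquad -\eps^2\Delta v+V_2v=u^p\quad\text{in $\R^N$},
\]
for small $\eps$ and for all exponents $pq>1$ below the critical hyperbola. When $V_1=V_2$, the solutions concentrate at any finite set of isolated critical points of nonzero degree at which the potential is positive. These points may be degenerate. We also allow $V_1\ne V_2$, in which case the usual variational structure is lost. At infinity we only require that a positive supersolution exists, and this is necessary. For compactly supported potentials it holds exactly above the Serrin curve.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Lane--Emden system with potentials
\begin{equation}\label{S}\tag{$\mathcal S_\eps$}
\left\{\begin{aligned}
-\eps^2\Delta u+V_1u&=v^q&&\text{in $\R^N$},\\
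-\eps^2\Delta v+V_2v&=u^p&&\text{in $\R^N$},
\end{aligned}\right.
\end{equation}
where $N\ge1$, $\eps>0$, and $V_1,V_2$ are continuous and nonnegative. The exponents are superlinear and subcritical:
\begin{equation}\label{pq}
p,q>0,\qquad pq>1,\qquad \frac1{p+1}+\frac1{q+1}>\frac{N-2}N.
\end{equation}
We look for positive solutions which develop peaks at prescribed places as $\eps\to0$.

For the single equation $-\eps^2\Delta u+Vu=u^p$, Floer and Weinstein \cite{FW} found a peak at a nondegenerate critical point of $V$. Del Pino and Felmer \cite{dPF1,dPF2} and Y.Y.~Li \cite{Li} replaced nondegeneracy by topological conditions. The hypothesis $\inf V>0$ was then weakened in \cite{AFM,BVS}. Moroz and Van Schaftingen \cite{MVS} removed every condition on the decay of $V$ for $\frac N{N-2}<p<\frac{N+2}{N-2}$; see also Bae and Byeon \cite{BB}.

For the system with $V_1=V_2=V$, Sirakov and Soares \cite{SS} obtained solutions when $V$ has a global well, and Ramos and Tavares \cite{RT} obtained peaks at several local minima. Ramos \cite{Ra} treated one critical point which need not be a minimum, under a restriction on the dimension. In their survey \cite{BST}, Bonheure, dos Santos and Tavares asked whether that restriction can be removed, and whether concentration can occur simultaneously at several topologically nontrivial critical points (see also the account in \cite{Guo}). Guo \cite{Guo} has recently constructed peaks at any finite set of \emph{nondegenerate} critical points when $p,q>1$ and $N\ge2$. The limit system with equal masses has since been studied also for a sublinear power \cite{ND}, but the concentration results there keep both of these hypotheses.

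We answer both questions for the system \eqref{S} in the whole range \eqref{pq}, with topological nontriviality understood in the sense of the Brouwer degree. The potential may vanish outside a compact set. Put
\[
\alpha:=\frac{2(q+1)}{pq-1},\qquad \beta:=\frac{2(p+1)}{pq-1},
\]
so that $\alpha+2=q\beta$ and $\beta+2=p\alpha$.

\begin{theorem}\label{T1}
Assume \eqref{pq}, and let $V_1=V_2=V\in C^1(\R^N)$ be nonnegative. Let $\xi^1,\dots,\xi^k$ be distinct isolated critical points of $V$ at which $V$ is positive and $\nabla V$ has nonzero local degree. Suppose that
\[
\max\{\alpha,\beta\}<N-2\qquad\text{or}\qquad\liminf_{\abs x\to\infty}\abs x^2V(x)>0.
\]
Then for every small $\eps>0$ there are a positive solution $(u_\eps,v_\eps)$ of \eqref{S} and points $x_\eps^j$ such that $x^j_\eps\to\xi^j$, the values $u_\eps(x_\eps^j)$ and $v_\eps(x_\eps^j)$ are bounded away from zero, and
\[
(1+\abs x)^\alpha u_\eps(x)+(1+\abs x)^\beta v_\eps(x)\le C\exp\Big(-\frac c\eps\,\frac{d_\eps(x)}{1+d_\eps(x)}\Big).
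\]
Here $d_\eps(x):=\min_j\abs{x-x_\eps^j}$, and $C,c>0$ do not depend on $\eps$.
\end{theorem}

The equation $\max\{\alpha,\beta\}=N-2$ defines the \emph{Serrin curve}. It is the exact threshold for potentials which decay fast.

\begin{theorem}\label{T2}
Let $p,q>0$ and $pq>1$. If $V_1,V_2=O(\abs x^{-2-\delta})$ for some $\delta>0$ and $\max\{\alpha,\beta\}\ge N-2$, then \eqref{S} has no positive solution for any $\eps>0$.
\end{theorem}

Our main result, Theorem~\ref{T3}, allows two different potentials. We are not aware of an earlier concentration result in that case. The usual functional, whose quadratic part is $\int\eps^2\nabla u\cdot\nabla v+Vuv$, is then no longer available. Nor do we have uniqueness or nondegeneracy for the limit system with two different masses, on which a Lyapunov--Schmidt reduction could be based.

The proof uses a fixed point index. As in \cite{MVS}, the solution is controlled far from its peaks by a comparison function, multiplied by a factor which is exponentially small in $\eps$. We impose this bound as a condition defining an open set, and show that no fixed point touches the barrier. The peaks are kept in place by comparing the solution with its mirror image. This comparison only involves the principal eigenfunction of the linearized problem in a half-space, which is always explicit.

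Section~\ref{s-main} contains the hypotheses and the general theorem. We study the limit problem in Section~\ref{s-limit}, construct the barrier in Section~\ref{s-barrier}, and analyse fixed points as $\eps\to0$ in Section~\ref{s-asymp}. The index is computed in Section~\ref{s-proof}. In Section~\ref{s-decay} we make the condition at infinity explicit and deduce Theorems~\ref{T1} and~\ref{T2}.

\section{Assumptions and the main result}\label{s-main}

\subsection{Assumptions}
Solutions are understood in $W^{2,s}_{\rm loc}$ for all $s<\infty$, so they are of class $C^1$.

We call a point $y$ \emph{balanced} if
\[
s_1\nabla V_1(y)+s_2\nabla V_2(y)=0\quad\text{for some $s_1,s_2>0$}.
\]
When $V_1=V_2$, or when $V_2$ is constant, the balanced points are the critical points of $V_1$. Set $X:=\nabla V_1+\nabla V_2$. A bounded open set $\Lambda\subset\R^N$ is \emph{admissible} if
\begin{enumerate}[i)]
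\item $V_1$ and $V_2$ are positive and of class $C^1$ in a neighborhood of $\overline\Lambda$;
\item $\partial\Lambda$ contains no balanced point;
\item $\deg(X,\Lambda,0)\ne0$.
\end{enumerate}
For instance, a ball satisfying i) is admissible if the outer normal derivatives of $V_1$ and $V_2$ are both positive, or both negative, on its boundary. The two potentials need not have a common critical point.

Our only assumption at infinity is the following. There exist $\eps_*,R_*>0$ and positive $C^1$ functions $\hat u,\hat v$ on $\{\abs x\ge R_*\}$ such that, in the weak sense,
\begin{equation}\label{E}\tag{$\mathcal E$}
-\eps_*^2\Delta\hat u+V_1\hat u\ge\hat v^q,\qquad
-\eps_*^2\Delta\hat v+V_2\hat v\ge\hat u^p\qquad\text{for $\abs x>R_*$}.
\end{equation}
We extend $\hat u$ and $\hat v$ to positive continuous functions on $\R^N$.

\subsection{Main result}

\begin{theorem}\label{T3}
Let $V_1,V_2\in C(\R^N)$ be nonnegative, and assume \eqref{pq} and \eqref{E}. Let $\Lambda_1,\dots,\Lambda_k$ be admissible sets with disjoint closures. There exist $\eps_0,C,c>0$ such that, for $0<\eps<\eps_0$, the system \eqref{S} has a positive solution $(u_\eps,v_\eps)$, and there are points $x_\eps^j\in\Lambda_j$, with
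\begin{equation}\label{decay}
\frac{u_\eps(x)}{\hat u(x)}+\frac{v_\eps(x)}{\hat v(x)}\le C\exp\Big(-\frac c\eps\,\frac{d_\eps(x)}{1+d_\eps(x)}\Big),\qquad d_\eps(x):=\min_j\abs{x-x^j_\eps}.
\end{equation}
Every sequence $\eps\to0$ has a subsequence along which the following holds for each $j$. The points $x^j_\eps$ converge to a balanced point $\xi^j\in\Lambda_j$, and $(u_\eps,v_\eps)(x_\eps^j+\eps\,\cdot)$ converges in $C^1_{\rm loc}(\R^N)$ to a positive, radially nonincreasing and exponentially decaying solution of
\[
-\Delta U+V_1(\xi^j)U=W^q,\qquad-\Delta W+V_2(\xi^j)W=U^p\quad\text{in $\R^N$}.
\]
\end{theorem}

Any positive solution of \eqref{S} satisfies \eqref{E}, so this assumption cannot be weakened. On the other hand, the theorem says nothing about critical sets of degree zero, such as a circle of minima. For $V_1=V_2$ it therefore complements the result of \cite{RT} and does not contain it.

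\subsection{Tools and notation}
Besides standard linear elliptic theory we use three known results.

The first is the radial Liouville theorem of Mitidieri \cite{Mi} and Serrin and Zou \cite{SZ} (see also \cite{So}): under \eqref{pq}, the system $-\Delta u=v^q$, $-\Delta v=u^p$ has no positive radial solution in $\R^N$. For $N\le2$ this is immediate, because positive superharmonic functions are constant.

The second is the Krein--Rutman theorem \cite[Theorem 19.2]{De}. If a compact positive operator on a Banach space ordered by a total cone has spectral radius $\varrho>0$, then its adjoint has a positive eigenvector with eigenvalue $\varrho$.

The third is the fixed point index of compact maps on relatively open subsets of closed convex sets, with its additivity, homotopy, product and commutativity properties \cite[\S12]{GD}.

Exchanging the equations if necessary, we assume in Sections~\ref{s-limit}--\ref{s-proof} that $q\ge p$. Then $q>1$, and
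\[
\theta:=1-\frac1q\in(0,1),\qquad\gamma:=p-1+\theta=p-\frac1q>0.
\]
The positivity of $\gamma$ will compensate for the singularity of $u^{p-1}$ when $p<1$. We shall use
\begin{equation}\label{elem}
s^p-t^p\le\max\{1,p\}\,s^{p-1}(s-t)\qquad\text{for $0<t\le s$}.
\end{equation}

Choose $r>0$ such that the closed $2r$-neighborhoods of the sets $\Lambda_j$ are disjoint, and such that on them $V_1,V_2$ are $C^1$ and take values in an interval $[a_0,a_1]$ with $a_0>0$. Fix smooth, radially nonincreasing functions $\chi,\psi\ge0$ with $\chi=1$ on $B_{r/2}$, $\operatorname{supp}\chi\subset B_r$, and $\{\psi>0\}=B_1$.

Let $\omega_\mu(z):=\exp(-\mu\sqrt{1+\abs z^2})$, and choose $\mu_0>0$ such that
\begin{equation}\label{weight}
\abs{\Delta\omega_\mu}\le\tfrac12a_0\,\omega_\mu\qquad\text{for $0<\mu\le\mu_0$}.
\end{equation}
Finally, fix $\lambda>0$ with $\max\{q,pq\}\lambda\le\mu_0$.

\section{The limit problem}\label{s-limit}

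Let $G_a:=(-\Delta+a)^{-1}$ on $L^\infty(\R^N)$. This is the convolution with a positive, radially decreasing kernel of integral $1/a$. For $\ba=(a,b)\in A:=[a_0,a_1]^2$ and bounded $v\ge0$, set
\[
\Phi(v)=\Phi_\ba(v):=G_b\big[(G_av^q)^p\big].
\]
The map $\Phi$ is order preserving and homogeneous of degree $pq$, and it preserves radial monotonicity. By \eqref{weight},
\begin{equation}\label{Gweight}
G_a(\omega_\mu+\eta)^s\le C(\omega_\mu+\eta)^s\qquad\text{if $s\mu\le\mu_0$ and $\eta\ge0$},
\end{equation}
with $C$ independent of $\eta$ and of $a\ge a_0$. We write $\C$ for the cone of nonnegative, radially nonincreasing functions in $C_0(\R^N)$.

\subsection{Symmetry}
We use moving planes in integral form \cite{CLO}; for cooperative systems see also \cite{BS}.

\begin{lemma}\label{L-sym}
Let $s\in[0,1]$ and $g\in\C$. If $0\le v\in C_0(\R^N)$ satisfies
\[
v=s\Phi(v)+g\qquad\text{and}\qquad\int_{\R^N}z\,\psi(z)v(z)\,dz=0,
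\]
then $v\in\C$.
\end{lemma}

\begin{proof}
We may assume that $s>0$ and $v\not\equiv0$. Then $u:=G_av^q$ is positive and tends to zero at infinity. Fix a unit vector $e$. Let $\Sigma_\ell:=\{z\cdot e>\ell\}$, and let $f^\ell$ denote the reflection of a function $f$ across $\partial\Sigma_\ell$. Put $w_\ell:=v-v^\ell$ and $Z_\ell:=\{z\in\Sigma_\ell: w_\ell(z)>0\}$, and let $N_\ell$ be the supremum of $(w_\ell)_+$ on $\Sigma_\ell$.

On functions which are odd across $\partial\Sigma_\ell$, the operator $G_a$ acts in $\Sigma_\ell$ through a positive kernel, smaller than the kernel of $G_a$. By H\"older's inequality,
\[
u-u^\ell\le qN_\ell\,G_a(v^{q-1}1_{Z_\ell})\le qN_\ell\,u^\theta(G_a1_{Z_\ell})^{1/q}\quad\text{in $\Sigma_\ell$}.
\]
For $\ell\ge0$ we have $g\le g^\ell$ in $\Sigma_\ell$. Hence \eqref{elem} gives
\begin{equation}\label{mp}
N_\ell\le CN_\ell\,\sup_{\Sigma_\ell}u^\gamma(G_a1_{Z_\ell})^{1/q}.
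\end{equation}
In particular $N_\ell=0$ for large $\ell$. Let $\ell_0\ge0$ be the smallest number such that $N_\ell=0$ for all $\ell\ge\ell_0$. By positivity of the kernels, for each $\ell\ge\ell_0$ either $w_\ell\equiv0$ or $w_\ell<0$ in $\Sigma_\ell$.

Suppose that $\ell_0>0$. If $w_{\ell_0}<0$, then $1_{Z_\ell}\to0$ almost everywhere as $\ell\to\ell_0$, and so $G_a1_{Z_\ell}\to0$ locally uniformly. Since $u^\gamma$ vanishes at infinity, \eqref{mp} gives $N_\ell=0$ for $\ell$ near $\ell_0$. This contradicts the choice of $\ell_0$.

Thus $v$ is symmetric across $\partial\Sigma_{\ell_0}$. Being nonzero and in $C_0(\R^N)$, it has no other parallel plane of symmetry. Hence $w_\ell<0$ for $\ell>\ell_0$, and $v$ decreases strictly in the direction $e$ in $\Sigma_{\ell_0}$. It follows that $w_0>0$ in $\Sigma_0$, so that
\[
\int_{\R^N}(z\cdot e)\psi v=\int_{\Sigma_0}(z\cdot e)\psi w_0>0,
\]
contrary to the assumption. Therefore $\ell_0=0$ for every $e$, and $v\in\C$.
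\end{proof}

\subsection{Radial solutions}
For $0\le\eps\le r/2$ let
\[
T(v)=T_{\eps,\ba}(v):=\chi(\eps\,\cdot)\,\Phi_\ba(v).
\]
Note that $T_{0,\ba}=\Phi_\ba$. Define $m>0$ by $(2m)^{pq-1}=a_0^{p+1}$. Since $\Norm{\Phi(v)}_\infty\le a_0^{-p-1}\Norm v_\infty^{pq}$, we have
\begin{equation}\label{lower}
0\le v\le\Phi(v),\quad v\not\equiv0\quad\Longrightarrow\quad\Norm v_\infty\ge2m.
\end{equation}

\begin{lemma}\label{L-bound}
The following hold uniformly for $\eps\in[0,r/2]$ and $\ba\in A$.
\begin{enumerate}[i)]
\item The pairs $(v,\tau)\in\C\times[0,\infty)$ with $v=T(v+\tau)$ form a bounded set.
\item There is $M>m$ such that every $v\in\C$ with $v=T(v)$ satisfies $v\le\frac12M\omega_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), let $\kappa:=\tau+\min_{\overline B_1}v$. On $\overline B_1$ we have $v\ge\Phi(\kappa1_{B_1})\ge c\kappa^{pq}$. Hence $\kappa$, and with it $\tau$, is bounded.

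To bound $v$ we use the blow-up argument of \cite{GS}. Suppose that $v_n(0)\to\infty$. Put $u_n:=G_{a_n}(v_n+\tau_n)^q$ and $f_n:=G_{b_n}u_n^p$, so that $v_n=\chi(\eps_n\cdot)f_n$. Define $\ell_n\to0$ by
\[
\ell_n^{-1}:=\max\{u_n(0)^{1/\alpha},f_n(0)^{1/\beta}\}.
\]
The functions $\ell_n^\alpha u_n(\ell_n\cdot)$ and $\ell_n^\beta f_n(\ell_n\cdot)$ are radial and bounded by $1$, and one of them equals $1$ at the origin. Along a subsequence they converge to a nontrivial nonnegative radial solution of $-\Delta u=f^q$, $-\Delta f=u^p$. Both components are positive by the strong maximum principle. This contradicts the radial Liouville theorem.

For ii), we first show that the fixed points tend to zero at infinity uniformly. Otherwise there are $\delta\in(0,2m)$, fixed points $v_n$ and radii $\rho_n\to\infty$ with $v_n(\rho_ne_1)=\delta$. Then $\eps_n\rho_n\le r$. The functions $v_n$ are uniformly Lipschitz by i). Along a subsequence $\ba_n\to(a,b)$, and $v_n(\rho_ne_1+\cdot)$ converges locally uniformly to a nonincreasing function $h$ of $z_1$ alone, with
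\[
h(0)=\delta,\qquad h=\vartheta\,\Phi(h)\quad\text{for a constant $\vartheta\in(0,1]$}.
\]
The constant $h_*:=h(-\infty)$ solves the same equation. By \eqref{lower} we have $h_*\ge2m>\delta$, so $h$ is not constant.

Let $f:=G_ah^q$ and $f_*:=f(-\infty)$, so that $af_*=h_*^q$ and $bh_*=\vartheta f_*^p$. The functions $F:=f_*-f$ and $H:=h_*-h$ are positive. As $z_1\to-\infty$ they satisfy
\[
-F''+aF=\big(qh_*^{q-1}+o(1)\big)H,\qquad-H''+bH=\big(p\vartheta f_*^{p-1}+o(1)\big)F.
\]
The product of the two limiting coefficients is $pq\,ab$. Test both equations with the first Dirichlet eigenfunction of an interval of length $L$, and move the interval to $-\infty$. The boundary terms have the favorable sign, and we obtain
\[
\Big(a+\frac{\pi^2}{L^2}\Big)\Big(b+\frac{\pi^2}{L^2}\Big)\ge pq\,ab.
\]
This is false for large $L$, and the uniform decay follows.

Now let $\eta>0$, $\omega:=\omega_\lambda+\eta$ and $Q:=\sup v/\omega<\infty$. For each $\delta>0$ we have $v\le\delta$ outside a fixed ball. Consequently
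\[
v\le\big(C_\delta+\delta^{1-1/pq}Q^{1/pq}\big)\,\omega^{1/pq}.
\]
Since $1/p<q$, \eqref{Gweight} gives $\Phi(\omega^{1/pq})\le C\omega$. From $v\le\Phi(v)$ we get $Q\le C(C_\delta^{pq}+\delta^{pq-1}Q)$, with $C$ independent of $\delta$ and $\eta$. We fix $\delta$ small and let $\eta\to0$.
\end{proof}

For $\eps>0$, let $\C_\eps$ be the cone of functions in $\C$ which vanish outside $B_{r/\eps}$. The map $T$ is completely continuous from $\C_\eps$ to itself. The next computation is of the type introduced in \cite{FLN}.

\begin{lemma}\label{L-index}
Let $0<\eps\le r/2$, $M'>M$ and $\U:=\{v\in\C_\eps:m<v(0)<M'\}$. Then $T$ has no fixed point on $\partial\U$, and $\ind(T,\U)=-1$.
\end{lemma}

\begin{proof}
By \eqref{lower}, the maps $tT$ with $t\in[0,1]$ have no fixed point with $v(0)=m$. Hence the index of $T$ on $\{v(0)<m\}$ is $1$. By Lemma~\ref{L-bound}~i), the homotopy $T(\cdot+\tau)$ shows that the index on a large ball is $0$. By Lemma~\ref{L-bound}~ii) there is no fixed point with $v(0)\ge M'$. Additivity concludes the proof.
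\end{proof}

\subsection{The linearized problem in a half-space}
Let $W\in\C\setminus\{0\}$ solve $W=\Phi(W)$, and let $U:=G_aW^q$. Both functions are positive and decay exponentially. Fix a unit vector $e$ and put $\Sigma:=\{z\cdot e>0\}$. Let $\Y\simeq C_0(\Sigma)$ be the space of functions in $C_0(\R^N)$ which are odd across $\partial\Sigma$, ordered by their values on $\Sigma$. For $w\in\Y$ define
\[
Kw:=pq\,G_b\big[U^{p-1}G_a(W^{q-1}w)\big].
\]
H\"older's inequality gives
\begin{equation}\label{holder}
\abs{G_a(W^{q-1}w)}\le C\Norm w_\infty U^\theta.
\end{equation}
Thus $Kw$ is dominated by $C\Norm w_\infty G_bU^\gamma$, and its gradient is bounded by $C\Norm w_\infty$. It follows that $K$ is compact on $\Y$. It is also strictly positive: if $w\ge0$ and $w\not\equiv0$, then $Kw>0$ in $\Sigma$.

\begin{lemma}\label{L-lin}
Let $s\in(0,1]$ and $w\in\Y$. If
\[
g:=w-sKw\ge0\ \text{in $\Sigma$}\qquad\text{and}\qquad\int_\Sigma(z\cdot e)\psi w=0,
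\]
then $w=0$ and $g=0$.
\end{lemma}

\begin{proof}
Differentiating the equations for $U$ and $W$ shows that $\phi:=-\partial_eW\in\Y$ satisfies $K\phi=\phi$. Since $\phi\ge0$ and $\phi\not\equiv0$, we have $\phi>0$ in $\Sigma$. By the Krein--Rutman theorem there is a nonzero finite positive measure $\nu$ on $\Sigma$ with $K^*\nu=\varrho\nu$. Testing against $\phi$ gives $\varrho=1$.

Let $w_\pm$ be the positive and negative parts of $w$ in $\Sigma$, and suppose that $w_+\not\equiv0$. Then
\[
-w\le sKw_--sKw_+<Kw_-\quad\text{in $\Sigma$}.
\]
If also $w_-\not\equiv0$, this yields $w_-<Kw_-$ throughout $\Sigma$, which contradicts $K^*\nu=\nu$. So $w\ge0$, and then $w\ge sKw>0$. This contradicts the integral condition.

Hence $w\le0$. Then $\langle\nu,Kg\rangle=\langle\nu,g\rangle=(1-s)\langle\nu,w\rangle\le0$, which forces $g=0$. Now $w=sKw$ is either zero or negative in $\Sigma$, and the integral condition excludes the second case.
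\end{proof}

\section{Barrier functions}\label{s-barrier}

Choose $R_0>R_*$ such that $B_{R_0}$ contains the closed $2r$-neighborhoods of all the $\Lambda_j$. We work in a ball $B_R$ with $R\ge R_0+1$, and we assume $0<\eps\le\min\{1,\eps_*,r/2\}$. Let $\G_i$ be the inverse of $-\eps^2\Delta+V_i$ with Dirichlet conditions on $\partial B_R$, and set
\[
\F(v):=\G_2\big[(\G_1v_+^q)^p\big],\qquad v\in C(\overline B_R).
\]
Write $\mathbf\Lambda:=\Lambda_1\times\dots\times\Lambda_k$. In this section and the next, the constants $C,c$ do not depend on $\eps$, on $R$, or on $y=(y^1,\dots,y^k)\in\overline{\mathbf\Lambda}$.

\subsection{Estimates for the Green operators}

\begin{lemma}\label{L-green}
We have $\G_1\hat v^q\le C\eps^{-2}\hat u$ and $\G_2\hat u^p\le C\eps^{-2}\hat v$ in $B_R$.
\end{lemma}

\begin{proof}
We prove the first inequality; the second is analogous. If $h\ge0$, then
\[
(-\eps_*^2\Delta+V_1)h\le(\eps_*/\eps)^2(-\eps^2\Delta+V_1)h.
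\]
So it suffices to consider $\eps=\eps_*$.

Let $h_0:=\G_11_{B_{R_0}}$. As $V_1\not\equiv0$ in $B_{R_0}$, Poincar\'e's inequality gives
\[
\int_{B_{R_0+1}}h_0^2\le C\int_{B_R}\big(\eps_*^2\abs{\nabla h_0}^2+V_1h_0^2\big)=C\int_{B_{R_0}}h_0.
\]
Thus $h_0$ is bounded in $L^2(B_{R_0+1})$, and $h_0\le C$ on $\overline B_{R_0}$ by local estimates. The maximum principle in $B_R\setminus\overline B_{R_0}$ then gives $h_0\le C\hat u$ in $B_R$.

Let $0\le\zeta\le1$ be smooth, equal to $0$ near $\overline B_{R_*}$ and to $1$ outside $B_{R_0}$. By \eqref{E},
\[
(-\eps_*^2\Delta+V_1)(\zeta\hat u)\ge\hat v^q-C1_{B_{R_0}}.
\]
Therefore $\G_1\hat v^q\le\zeta\hat u+Ch_0\le C\hat u$.
\end{proof}

For $y\in\overline{\mathbf\Lambda}$ define
\[
E_\mu(x):=\sum_{j=1}^k\chi\Big(\frac{x-y^j}2\Big)\,\omega_\mu\Big(\frac{x-y^j}\eps\Big),
\qquad
\bar v_y:=ME_\lambda+e^{-\lambda r/\eps}\,\hat v.
\]
The terms of the sum have disjoint supports, and the cut-off equals $1$ on $B(y^j,r)$. The function $\bar v_y$ is our barrier. The next lemma shows that $\F$ improves both of its exponents by the factor $pq$.

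\begin{lemma}\label{L-barrier}
If $\abs v\le\bar v_y$ in $B_R$, then
\begin{align}
\G_1v_+^q&\le C\big(E_{q\lambda}+\eps^{-2}e^{-q\lambda r/\eps}\hat u\big),\label{b1}\\
\F(v)&\le C\big(E_{pq\lambda}+\eps^{-2-2p}e^{-pq\lambda r/\eps}\hat v\big).\label{b2}
\end{align}
\end{lemma}

\begin{proof}
Derivatives of the cut-off occur only where $\abs{x-y^j}\ge r$. Hence, by \eqref{weight}, for $\mu\le\mu_0$,
\[
(-\eps^2\Delta+V_i)E_\mu\ge\tfrac12a_0E_\mu-Ce^{-\mu r/\eps}1_{B_{R_0}}.
\]
Since $1_{B_{R_0}}\le C\min\{\hat v^q,\hat u^p\}$, Lemma~\ref{L-green} yields
\[
\G_1E_\mu\le C\big(E_\mu+\eps^{-2}e^{-\mu r/\eps}\hat u\big),\qquad
\G_2E_\mu\le C\big(E_\mu+\eps^{-2}e^{-\mu r/\eps}\hat v\big).
\]
Moreover $E_\mu^s\le E_{s\mu}+e^{-s\mu r/\eps}1_{B_{R_0}}$ for $s>0$. Thus $v_+^q\le C(E_{q\lambda}+e^{-q\lambda r/\eps}\hat v^q)$, and \eqref{b1} follows. In the same way,
\[
(\G_1v_+^q)^p\le C\big(E_{pq\lambda}+\eps^{-2p}e^{-pq\lambda r/\eps}\hat u^p\big),
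\]
which gives \eqref{b2}.
\end{proof}

\subsection{The homotopy}
The unknowns are the function $v$ and the centers $y$. They range in the bounded open set
\[
\OO:=\big\{(v,y)\in C(\overline B_R)\times\mathbf\Lambda:\ \abs v<\bar v_y\text{ on $\overline B_R$},\ \ v(y^j)>m\text{ for all $j$}\big\}.
\]
For $(v,y)\in\overline\OO$, write $v^j(z):=v(y^j+\eps z)$. For a continuous function $w$ on $\overline B_{r/\eps}$ let
\[
w^\#(z):=\max\{w_+(z'):\abs z\le\abs{z'}\le r/\eps\}\quad\text{if $\abs z\le r/\eps$},
\]
and $w^\#(z):=0$ otherwise. The function $w^\#$ is radially nonincreasing. The map $w\mapsto w^\#$ is $1$-Lipschitz in the uniform norm and is the identity on $\C_\eps$.

With $\ba(\xi):=(V_1(\xi),V_2(\xi))$, put
\[
S^j=S^j(v,y):=T_{\eps,\ba(y^j)}\big((v^j)^\#\big)\in\C_\eps.
\]
For $t\in[0,1]$ define
\begin{align*}
H_t(v,y)(x)&:=(1-t)\F(v)(x)+t\sum_{j=1}^k\Big[S^j(z)-\eps\big(X(y^j)\cdot z\big)\psi(z)\Big]_{z=(x-y^j)/\eps},\\
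h_t^j(v,y)&:=y^j+\int_{\R^N}z\,\psi(z)\,H_t(v,y)(y^j+\eps z)\,dz.
\end{align*}
Then $(H_t,h_t)$ is a compact homotopy from $\overline\OO$ to $C(\overline B_R)\times\R^{Nk}$. A fixed point at $t=0$ solves \eqref{S} in $B_R$. At $t=1$ the profiles and the centers are decoupled. The term containing $X$ is chosen to push each peak in the same direction as the potentials do.

Let $(v,y)\in\overline\OO$. On $B_{r/\eps}$ we have $e^{-\lambda r/\eps}\le C\omega_\lambda$, so that $\abs{v^j}\le C\omega_\lambda$ there. Hence $(v^j)^\#\le C\omega_\lambda$, and $S^j\le C\omega_{pq\lambda}$ by \eqref{Gweight}. Together with \eqref{b2}, this gives
\begin{equation}\label{Hbound}
\abs{H_t(v,y)}\le C\big(E_{pq\lambda}+\eps^{-2-2p}e^{-pq\lambda r/\eps}\hat v\big)\quad\text{on $\overline B_R$}.
\end{equation}

\section{Asymptotics of solutions}\label{s-asymp}

Throughout this section $\eps_n\to0$, $R_n\ge R_0+1$, $t_n\in[0,1]$, and $(v_n,y_n)\in\overline\OO$ is a fixed point of the corresponding map $(H_{t_n},h_{t_n})$. We pass to subsequences freely. In particular, $t_n\to t$ and $y_n^j\to\xi^j\in\overline\Lambda_j$.

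Fix $j$ and write $(a,b):=\ba(\xi^j)$. Let $v$, $u$ and $f$ denote the functions $v_n$, $\G_1(v_n)_+^q$ and $\F(v_n)$ in the variable $z=(x-y^j_n)/\eps_n$. Let $P_i(z):=V_i(y_n^j+\eps_nz)$. We omit the index $n$ from these functions and from $\eps$. In $B_{r/\eps}$ we have
\begin{gather}
-\Delta u+P_1u=v_+^q,\qquad-\Delta f+P_2f=u^p,\label{loc1}\\
v=(1-t_n)f+t_nS^j-t_n\eps\big(X(y_n^j)\cdot z\big)\psi,\qquad\int z\,\psi v=0.\label{loc2}
\end{gather}
Since $q>1$ and $pq>1$, Lemma~\ref{L-barrier} also gives
\begin{equation}\label{loc3}
\abs v+u+f\le C\omega_\lambda\quad\text{in $B_{r/\eps}$}.
\end{equation}

\subsection{Convergence of the profiles}

\begin{proposition}\label{P-conv}
There is $W\in\C\setminus\{0\}$ with $W=\Phi_{(a,b)}(W)$ such that, along a subsequence, $v\to W$ uniformly in $B_{r/\eps}$, while $u\to U:=G_aW^q$ and $f\to W$ in $C^1_{\rm loc}$. For large $n$,
\[
\abs{v_n}<\bar v_{y_n}\ \text{on $\overline B_{R_n}$}\qquad\text{and}\qquad v_n(y_n^j)>m\ \text{for all $j$}.
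\]
\end{proposition}

\begin{proof}
By \eqref{loc3} and elliptic estimates, $u$, $f$ and $S^j$ are precompact in $C^1_{\rm loc}$. By \eqref{loc2} and \eqref{loc3}, $v$ converges uniformly to some $W\ge0$ in $C_0(\R^N)$, with $W(0)\ge m$. Then $v^\#$ converges uniformly to $W^\#(z):=\max_{\abs{z'}\ge\abs z}W(z')$. Bounded solutions of $-\Delta w+aw=g$ in $\R^N$ are unique, so
\[
u\to G_aW^q,\qquad f\to\Phi(W),\qquad S^j\to\Phi(W^\#).
\]
Consequently
\[
W=(1-t)\Phi(W)+t\,\Phi(W^\#),\qquad\int z\,\psi W=0.
\]
Lemma~\ref{L-sym} shows that $W\in\C$. Hence $W^\#=W$ and $W=\Phi(W)$. By \eqref{lower} and Lemma~\ref{L-bound}, we have $W(0)\ge2m$ and $W\le\frac12M\omega_\lambda$.

This applies to every $j$, and gives $v_n(y_n^j)>m$ for large $n$. Choose $\rho$ so that $C\omega_{pq\lambda}\le M\omega_\lambda$ outside $B_\rho$, where $C$ is the constant in \eqref{Hbound}. For large $n$, \eqref{Hbound} gives $\abs{v_n}<\bar v_{y_n}$ outside the balls $B(y_n^j,\eps_n\rho)$. On the closures of these balls the same inequality follows from the convergence to $W$.
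\end{proof}

\subsection{Location of the peaks}

\begin{proposition}\label{P-loc}
Each point $\xi^j$ is balanced. In particular $\xi^j\in\Lambda_j$.
\end{proposition}

\begin{proof}
Suppose that $\xi^j$ is not balanced. Then there is a unit vector $e$ such that
\[
\kappa_i:=e\cdot\nabla V_i(\xi^j)\ge0\quad(i=1,2),\qquad\kappa_1+\kappa_2>0.
\]
Indeed, one can take the bisector of the two gradients, or the direction of the nonzero one if the other vanishes.

A tilde will denote composition with the reflection $z\mapsto z-2(z\cdot e)e$. Let $\Omega_n$ be the ball of radius $\eps^{-1/2}$ about the origin. In $\Omega_n$ we have $P_1\to a$ and $P_2\to b$ uniformly, and $\abs{P_i-\tilde P_i}\le C\eps\abs z$. Moreover
\[
(P_i-\tilde P_i)/\eps\to2\kappa_i\,z\cdot e\quad\text{locally uniformly}.
\]
Set
\[
\sigma:=\eps+\Norm{\tilde v-v}_{L^\infty(\Omega_n)},\qquad\delta:=\max_{\partial\Omega_n}(u+f).
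\]
By \eqref{loc3}, $\delta$ tends to zero faster than any power of $\eps$. From \eqref{loc1},
\begin{align}
(-\Delta+P_1)(\tilde u-u)&=\tilde v_+^q-v_+^q+(P_1-\tilde P_1)\tilde u,\label{d1}\\
(-\Delta+P_2)(\tilde f-f)&=\tilde u^p-u^p+(P_2-\tilde P_2)\tilde f.\label{d2}
\end{align}
Since $S^j$ is radial, \eqref{loc2} gives
\begin{equation}\label{d3}
\tilde v-v=(1-t_n)(\tilde f-f)+2t_n\eps\big(X(y_n^j)\cdot e\big)(z\cdot e)\psi.
\end{equation}

\emph{Step 1. Estimates of the differences.}
Let $\Theta:=u+\tilde u>0$ and $F:=v_+^q+\tilde v_+^q$. Then
\[
-\Delta\Theta\ge F-\max\{P_1,\tilde P_1\}\Theta.
\]
The function $s\mapsto s^\theta$ is concave and $\theta<1$. Hence, for large $n$, in $\Omega_n$,
\[
(-\Delta+P_1)\Theta^\theta\ge\theta\,\Theta^{\theta-1}F+c\,\Theta^\theta\ge c'\big(F^\theta+\Theta^\theta\big).
\]
The last step uses Young's inequality $F^\theta\le\theta\Theta^{\theta-1}F+(1-\theta)\Theta^\theta$.

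We have $q\theta=q-1$, and $\abs z\Theta^{1-\theta}\le C$ by \eqref{loc3}. So the right-hand side of \eqref{d1} is bounded in absolute value by $C\sigma(F^\theta+\Theta^\theta)$. The maximum principle yields
\begin{equation}\label{du}
\abs{\tilde u-u}\le C\sigma\Theta^\theta+\delta\quad\text{in $\Omega_n$}.
\end{equation}
Where $\abs{\tilde u-u}>2\delta$ we apply \eqref{elem}, and elsewhere the H\"older continuity of $s\mapsto s^p$ on bounded sets. This gives
\[
\abs{\tilde u^p-u^p}\le C\sigma\Theta^\gamma+C\delta^{\min\{1,p\}}.
\]
Let $\mu:=\lambda\min\{\gamma,1/2\}$. The right-hand side of \eqref{d2} is then bounded by $C\sigma\omega_\mu+o(\eps)$. By \eqref{weight}, the maximum principle and \eqref{d3},
\begin{equation}\label{dv}
\abs{\tilde f-f}+\abs{\tilde v-v}\le C\sigma\omega_\mu+o(\eps)\quad\text{uniformly in $\Omega_n$}.
\end{equation}

\emph{Step 2. Passage to the limit.}
By these bounds and elliptic estimates, along a subsequence,
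\[
\frac{\tilde u-u}\sigma\to\phi_1,\qquad\frac{\tilde f-f}\sigma\to\phi_2,\qquad\frac{\tilde v-v}\sigma\to w,\qquad\frac\eps\sigma\to\tau,
\]
where the functions converge locally uniformly. By \eqref{du}, $\abs{\phi_1}\le CU^\theta$. By \eqref{dv}, $\phi_2$ and $w$ belong to $\Y$, and
\begin{equation}\label{norm}
\Norm w_\infty+\tau=1.
\end{equation}
The second relation in \eqref{loc2} gives $\int_\Sigma(z\cdot e)\psi w=0$. In the limit, \eqref{d1}--\eqref{d3} become
\begin{align*}
\phi_1&=qG_a(W^{q-1}w)+g_1,\qquad g_1:=2\tau\kappa_1G_a\big((z\cdot e)U\big),\\
\phi_2&=G_b\big[pU^{p-1}\phi_1+2\tau\kappa_2(z\cdot e)W\big],\\
w&=(1-t)\phi_2+2t\tau(\kappa_1+\kappa_2)(z\cdot e)\psi.
\end{align*}
The first equation and \eqref{holder} show that $\abs{g_1}\le CU^\theta$. We can therefore write $w=(1-t)Kw+g$, with
\[
g:=(1-t)\,G_b\big[pU^{p-1}g_1+2\tau\kappa_2(z\cdot e)W\big]+2t\tau(\kappa_1+\kappa_2)(z\cdot e)\psi.
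\]
This function is nonnegative in $\Sigma$, and it vanishes identically only if $\tau=0$.

If $t<1$, Lemma~\ref{L-lin} gives $w=0$ and $\tau=0$. If $t=1$, then $w=2\tau(\kappa_1+\kappa_2)(z\cdot e)\psi$, and the integral condition gives the same conclusion. In both cases \eqref{norm} is contradicted.
\end{proof}

\section{Solutions of the original problem}\label{s-proof}

By Propositions~\ref{P-conv} and~\ref{P-loc}, there is $\eps_0>0$ with the following property. For all $\eps<\eps_0$, $R\ge R_0+1$ and $t\in[0,1]$, the map $(H_t,h_t)$ has no fixed point on $\partial\OO$. We fix such $\eps$ and $R$.

\subsection{Computation of the index}

\begin{proposition}\label{P-index}
We have
\[
\ind\big((H_0,h_0),\OO\big)=(-1)^k\prod_{j=1}^k\deg(X,\Lambda_j,0).
\]
\end{proposition}

\begin{proof}
By homotopy invariance we may consider $t=1$. Since $S^j$ is radial,
\[
h_1^j(v,y)=y^j-c_\psi\eps X(y^j),\qquad c_\psi:=\int z_1^2\psi^2>0.
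\]
Let $Z:=\C_\eps^k\times\R^{Nk}$. Define $\Pi:\overline\OO\to Z$ and $\iota:Z\to C(\overline B_R)\times\R^{Nk}$ by
\[
\Pi(v,y):=\big((S^j(v,y))_j,\ h_1(v,y)\big),\qquad
\iota(w,y):=\Big(\sum_jw^j\Big(\frac{\cdot-y^j}\eps\Big),\ y\Big).
\]
The map $\Pi$ is compact and $\iota$ is continuous.

The maps $(H_1,h_1)$ and $\iota\circ\Pi$ have the same second component. Where this component equals $y$, all the vectors $X(y^j)$ vanish, and the first components also agree. The linear homotopy between the two maps thus has a constant set of fixed points. By commutativity,
\[
\ind\big((H_1,h_1),\OO\big)=\ind(\iota\circ\Pi,\OO)=\ind\big(\Pi\circ\iota,\iota^{-1}(\OO)\big).
\]
On $\iota^{-1}(\OO)$ the $k$ profiles have disjoint supports, and $(w^j)^\#=w^j$. Therefore
\[
\Pi\circ\iota(w,y)=\Big(\big(T_{\eps,\ba(y^j)}(w^j)\big)_j,\ \big(y^j-c_\psi\eps X(y^j)\big)_j\Big).
\]
Take $M'$ in Lemma~\ref{L-index} so large that $\iota^{-1}(\OO)\subset\U^k\times\mathbf\Lambda$. The last formula defines a compact map on the closure of $\U^k\times\mathbf\Lambda$. By Lemma~\ref{L-bound}~ii), all its fixed points lie in $\iota^{-1}(\OO)$. We may therefore compute the index on $\U^k\times\mathbf\Lambda$.

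Now deform each $\ba(y^j)$ linearly to $(a_0,a_0)$. No fixed point reaches the boundary, by Lemma~\ref{L-index} and because $X\ne0$ on $\partial\Lambda_j$. The final map is a product. Each profile contributes the factor $-1$, and each center contributes $\deg(X,\Lambda_j,0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
Let $\eps<\eps_0$. For every $R\ge R_0+1$, Proposition~\ref{P-index} provides $(v_R,y_R)\in\OO$ which is a fixed point at $t=0$. Then $v_R=\F(v_R)\ge0$. With $u_R:=\G_1v_R^q$, the pair $(u_R,v_R)$ solves the equations of \eqref{S} in $B_R$.

The bounds \eqref{b1} and \eqref{b2} do not depend on $R$. Along a sequence $R\to\infty$, the centers $y_R^j$ converge to points $x_\eps^j\in\overline\Lambda_j$, and $(u_R,v_R)$ converges in $C^1_{\rm loc}$ to a nonnegative solution $(u_\eps,v_\eps)$ of \eqref{S}. Since $v_\eps(x_\eps^j)\ge m$, both components are positive by the strong maximum principle. The estimate \eqref{decay} follows from \eqref{b1} and \eqref{b2}, because $\hat u$ and $\hat v$ are bounded away from zero on $B_{R_0}$.

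Finally, let $\eps_n\to0$. Choose $R_n$ so that the centers of the solution in $B_{R_n}$ are within $1/n$ of the points $x_{\eps_n}^j$, and so that its rescaled profiles are within $1/n$ of those of $(u_{\eps_n},v_{\eps_n})$ in $C^1(B_n)$. Propositions~\ref{P-conv} and~\ref{P-loc}, with $t_n=0$, give the asserted convergence. They also show that $x_\eps^j\in\Lambda_j$ once $\eps_0$ has been decreased. \qed

\section{The condition at infinity}\label{s-decay}

In this section we only assume that $p,q>0$ and $pq>1$, with no order between $p$ and $q$. It is enough to verify \eqref{E} with a constant $c>0$ in front of both right-hand sides. Indeed, the constant is removed by passing to $(s^b\hat u,s\hat v)$, with $1/p<b<q$ and $s$ small.

\subsection{Existence of supersolutions}

\begin{proposition}\label{P-super}
Condition \eqref{E} holds in each of the following cases.
\begin{enumerate}[i)]
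\item $\max\{\alpha,\beta\}<N-2$.
\item $\liminf_{\abs x\to\infty}\abs x^2V_i(x)>0$ for $i=1,2$.
\item $\liminf_{\abs x\to\infty}\abs x^\ell V_2(x)>0$ for some $\ell\in[0,2]$ with $(N-2)(pq-1)>2+\ell q$.
\end{enumerate}
In the first two cases, $\hat u$ and $\hat v$ can be taken to be multiples of $\abs x^{-\alpha}$ and $\abs x^{-\beta}$ for large $\abs x$.
\end{proposition}

\begin{proof}
We use $-\Delta\abs x^{-s}=s(N-2-s)\abs x^{-s-2}$. In case i) this is positive for $s=\alpha$ and $s=\beta$, and we recall that $\alpha+2=q\beta$ and $\beta+2=p\alpha$. In case ii) the same functions work, because the potential terms dominate when $\eps_*$ is small.

In case iii) put $s:=p(N-2)-\ell$, so that $qs>N$. Take $\hat u:=\abs x^{2-N}-\abs x^{2-qs}$ and $\hat v:=\abs x^{-s}$. Then
\[
-\Delta\hat u=(qs-2)(qs-N)\hat v^q.
\]
For small $\eps_*$ and large $\abs x$ we also have $-\eps_*^2\Delta\hat v+V_2\hat v\ge c\abs x^{-s-\ell}\ge c\,\hat u^p$.
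\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Small balls about the points $\xi^j$ are admissible, and $\xi^j$ is the only balanced point in the $j$-th ball. Apply Theorem~\ref{T3} together with Proposition~\ref{P-super}~i) or~ii).
\end{proof}

Condition \eqref{pq} says that $\alpha(p+1)=\beta(q+1)>N$. The solutions of Theorem~\ref{T1} therefore belong to $L^{p+1}(\R^N)\times L^{q+1}(\R^N)$.

\subsection{Nonexistence of supersolutions}
We compare minima on annuli, in the manner of Armstrong and Sirakov \cite{AS}. The first subsolution below is of the kind used in \cite{MVS}.

\begin{proposition}\label{P-non}
Assume that $V_1=O(\abs x^{-2-\delta})$ and $V_2=O(\abs x^{-\ell})$, with $\delta>0$ and $\ell\in[0,2]$. If \eqref{E} holds, then $(N-2)(pq-1)>2+\ell q$.
\end{proposition}

\begin{proof}
For large $\rho$, let $m_u(\rho)$ and $m_v(\rho)$ be the minima of $\hat u$ and $\hat v$ on the annulus $A_\rho:=\{\rho\le\abs x\le2\rho\}$. Let $x\in A_\rho$ and $d:=\frac12\rho^{\ell/2}$. Then $V_2\le Cd^{-2}$ in $B(x,d)$, and $A_\rho$ fills a fixed proportion of $B(x,d/2)$. Comparison with the Green function of $-\eps_*^2\Delta+Cd^{-2}$ in $B(x,d)$ gives $\hat v(x)\ge cd^2m_u(\rho)^p$. The same argument with $d=\rho/2$ applies to $\hat u$. Thus
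\begin{equation}\label{ann}
m_v\ge c\rho^\ell m_u^p,\qquad m_u\ge c\rho^2m_v^q,
\end{equation}
and consequently
\begin{equation}\label{upper}
m_u(\rho)\le C\rho^{-s},\qquad s:=\frac{2+\ell q}{pq-1}>0.
\end{equation}

Let $n:=\max\{N-2,0\}$. For large $\abs x$, the function $\abs x^{-n}(1+\abs x^{-\delta/2})$ is a subsolution of $-\eps_*^2\Delta+V_1$. The maximum principle gives $\hat u\ge c\abs x^{-n}$. When $N\le2$, one compares with $\hat u+\eta\log\abs x$ and lets $\eta\to0$. By \eqref{upper} we get $s\le n$, so that $N\ge3$ and $s\le N-2$.

Suppose that $s=N-2$. Then \eqref{ann} gives $\hat v^q\ge c\abs x^{-N}$. On the other hand, for large $\abs x$,
\[
(-\eps_*^2\Delta+V_1)\big(\abs x^{2-N}\log\abs x\big)\le C\abs x^{-N}.
\]
Hence $\hat u\ge c\abs x^{2-N}\log\abs x$, which contradicts \eqref{upper}. Therefore $s<N-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
A positive solution satisfies \eqref{E}. Proposition~\ref{P-non} with $\ell=2$ gives $\alpha<N-2$. Exchanging the two equations gives $\beta<N-2$.
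\end{proof}

\begin{remark}
Assume \eqref{pq} and that an admissible set exists. If $V_1$ has compact support and $V_2$ is comparable to $\abs x^{-\ell}$ at infinity, with $\ell\in[0,2]$, then Theorem~\ref{T3} and Propositions~\ref{P-super} and~\ref{P-non} show that \eqref{S} has concentrating positive solutions exactly when $(N-2)(pq-1)>2+\ell q$. For $\ell=0$ this reads $N\ge3$ and $pq>\frac N{N-2}$, which is the scalar Serrin condition for the product of the exponents.
\end{remark}

\end{document}
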